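\documentclass[11pt]{amsart}
\usepackage[left=1.4in,right=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}
\newtheorem{Lm}{Lemma}[section]
\newtheorem{Prop}[Lm]{Proposition}

\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\R{\mathbb R}
\def\al{\alpha}
\def\eps{\varepsilon}
\def\cC{\mathcal C}
\def\cA{\mathcal A}

\title[Noncontractible periodic orbits via Brouwer's theorem]
{Existence of noncontractible periodic orbits on $T^*\T^n$ via Brouwer's
fixed point theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short elementary proof of Xue's theorem on
noncontractible periodic orbits of Hamiltonians on $T^*\T^n$ that are
supported over a cone and are large on a Lagrangian torus. Floer homology is
replaced by Brouwer's fixed point theorem and the Arzel\`a--Ascoli theorem.
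The argument allows a half-space in place of the cone and gives a lower bound
for the action. It therefore also proves the theorem of Biran, Polterovich and
Salamon for the flat torus.
\end{abstract}

\maketitle

\section{Introduction}

Polterovich \cite{P} showed that a Hamiltonian which separates a suitable pair
of subsets of a symplectic manifold has an invariant measure with large
rotation vector, and he asked whether a closed orbit can take the place of the
measure. The basic example of such a pair is formed by the Lagrangian tori
$\{p=0\}$ and $\{p=p^*\}$ in $T^*\T^n=\R^n\times\T^n$, where
$\T^n=\R^n/\Z^n$. For $n\geq2$ the answer is negative without a further
hypothesis, since these tori can be separated by a linear function of $p$ with
irrational direction. Xue \cite{X} obtained a positive answer for Hamiltonians
supported over a cone.

For $A\in\mathrm{GL}(n,\R)$, define the open cone $\cC$ and its dual by
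\[
\cC=A\,(0,\infty)^n,\qquad \cC^*=(A^T)^{-1}(0,\infty)^n .
\]
We identify $H_1(\T^n,\Z)$ with $\Z^n$. Our purpose is to give a simple proof
of the main theorem of \cite{X}.

\begin{Thm}[Theorem 2 of \cite{X}]\label{ThmCone}
Let $p^*\in\cC$, and let $H(p,q,t)$ be a smooth Hamiltonian, compactly
supported in $\cC\times\T^n\times\T$, such that $H(p^*,q,t)\geq c>0$ for all
$q,t$. If $\al\in\Z^n\setminus\{0\}$ satisfies
\[
\al\in\cC^*\quad\text{and}\quad\langle p^*,\al\rangle\leq c,
\]
then $H$ has a $1$-periodic orbit in the class $\al$.
\end{Thm}

This theorem is applied in \cite{X} to the dense existence of closed orbits
and to a question of Arnold on Lorentzian mechanical systems. Floer theory
enters those applications only through Theorem \ref{ThmCone}.

Theorem \ref{ThmCone} was preceded by a result of Biran, Polterovich and
Salamon, in which a ball plays the role of the cone. It involves the action of
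a path $x=(p,q)$,
\begin{equation}\label{EqAction}
\cA_H(x)=\int_0^1\big(H(x(t),t)-\langle p(t),\dot q(t)\rangle\big)\,dt .
\end{equation}

\begin{Thm}[Theorem B of \cite{BPS}]\label{ThmBall}
Let $H$ be smooth and compactly supported in
$\{\|p\|<1\}\times\T^n\times[0,1]$, and put $c=\inf_{q,t}H(0,q,t)$. Every
class $\al\in\Z^n$ with $\|\al\|\leq c$ contains a $1$-periodic orbit of $H$
of action at least $c$.
\end{Thm}

We obtain both theorems from the following statement, which we prove from
scratch.

\begin{Thm}\label{ThmHalf}
Let $H$ be smooth and compactly supported on $\R^n\times\T^n\times[0,1]$, with
$H(p^*,q,t)\geq c>0$ for all $q,t$. If $\al\in\Z^n$ satisfies
\begin{equation}\label{EqHalf}
\langle p^*-p,\al\rangle<c\quad\text{for all }(p,q,t)\in\operatorname{supp}H,
\end{equation}
then $H$ has a $1$-periodic orbit in the class $\al$ of action at least
$c-\langle p^*,\al\rangle$.
\end{Thm}

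The idea is to pass to the frame that rotates with velocity $\al$. There the
Hamiltonian becomes $H(p,q+t\al,t)-g(p)$, where $g$ is affine with gradient
$\al$, and the orbits we want become contractible. Condition \eqref{EqHalf}
lets us cut $g$ off away from the support of $H$ so that $g\geq0$ everywhere,
while the new Hamiltonian is positive on $\{p=p^*\}$. The orbits created by
the cut-off then have action $-g\leq0$. So any contractible orbit of positive
action will do, and we find one by applying Brouwer's theorem to a Riemann sum
for the action.

We now discuss earlier work. Gatien and Lalonde \cite{GL} found
noncontractible orbits of Hamiltonians separating two Lagrangian submanifolds
by means of holomorphic cylinders. The proofs in \cite{BPS} and \cite{X}
squeeze $H$ between profile functions, compute the filtered Floer homology of
these by Morse--Bott theory, and pass to direct and inverse limits. Weber
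\cite{W} extended Theorem \ref{ThmBall} to closed Riemannian manifolds, and
Gong and Xue \cite{GX} to closed Finsler manifolds, again by Floer homology.
Following an argument of Irie, \cite{GX} derives Theorem \ref{ThmCone} from
the Finsler theorem. The existence part of Theorem \ref{ThmHalf} for
$\al\neq0$ can be derived in the same way, so our contribution is the proof
rather than the statement. Viterbo \cite{V} has obtained related results on
$T^*\T^n$ through generating function homology and symplectic homogenization.

Our ingredients have the following sources. Composing with a circle action in
order to trade noncontractible orbits for contractible ones is an idea of Irie
\cite{I}. Kawasaki \cite{K}, whose argument is the closest to ours, combined
it with Floer-theoretic spectral invariants. For Hamiltonians supported over a
box he obtained an analogue of Theorem \ref{ThmBall} with twice the sharp
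constant. His estimate uses the $C^0$ norm of the auxiliary function, whereas
we use only the inequality $g\geq0$ and lose nothing. For $H=H(p)$, our proof
amounts to maximizing $H(p)-\langle p,\al\rangle$, as in the introduction of
\cite{BPS}. Proposition \ref{PropZero} below is essentially the case $\al=0$
of Theorem \ref{ThmBall}. We prove it with a discrete action in the tradition
of Conley--Zehnder \cite{CZ} and of Chaperon's broken geodesics \cite{C}, with
the symplectic Euler scheme in place of generating functions. Lemma
\ref{LmSaddle} is a variant of Rabinowitz's saddle point theorem \cite{R};
compare also the linking argument in \cite[Chapter 3]{HZ}. No result from
these works is used. We need only Brouwer's theorem, the Arzel\`a--Ascoli
theorem, and basic facts on ordinary differential equations.

In Section \ref{sctDiscrete}, we find contractible orbits of positive action.
In Section \ref{sctAux}, we construct the auxiliary Hamiltonian and locate its
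orbits. The three theorems are proved in Section \ref{sctProof}.

\section{The discrete action}\label{sctDiscrete}

\subsection{Conventions}
From now on, a \emph{Hamiltonian} is a smooth compactly supported function $H$
on $\R^n\times\T^n\times[0,1]$; periodicity in $t$ is not needed. We regard
$H$ as a function on $\R^{2n}\times[0,1]$ that is $\Z^n$-periodic in $q$. Both
$H$ and its vector field
\[
X_H=(-\partial_qH,\ \partial_pH)
\]
are bounded and globally Lipschitz. We write $K_H\subset\R^n$ for the
projection of $\operatorname{supp}H$ to the $p$-space, which is a compact set.
A \emph{$1$-periodic orbit in the class} $\al\in\Z^n$ is a solution
$x=(p,q):[0,1]\to\R^{2n}$ of $\dot x=X_H(x,t)$ with $p(1)=p(0)$ and
$q(1)=q(0)+\al$. It is \emph{contractible} if $\al=0$.

\subsection{A saddle point lemma}
All the topology in the paper is contained in the next lemma.

\begin{Lm}\label{LmSaddle}
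Let $F:\R^m\times\R^m\to\R$ be smooth. Suppose that for some $P^*\in\R^m$ and
$a,b\in\R$,
\[
F(P^*,Q)\geq a\quad\text{for all }Q,\qquad F(P,0)\leq b\quad\text{for all }P.
\]
Then for every $\eps>0$ there is a point at which $F\geq a$ and
$\|\nabla F\|<\eps$.
\end{Lm}

\begin{proof}
Suppose instead that $\|\nabla F\|\geq\eps$ on $\{F\geq a\}$. The vector field
$-\nabla F/\sqrt{1+\|\nabla F\|^2}$ has norm less than $1$, so its flow
$\psi^s$ exists for all time. Along this flow $F$ never increases, and as long
as $F\geq a$ it decreases at a rate of at least $\eps^2/\sqrt{1+\eps^2}$.
Since $F(P,0)\leq b$, there is $T>0$ such that
\begin{equation}\label{EqBelow}
F(\psi^T(P,0))<a\quad\text{for all }P\in\R^m.
\end{equation}
Write the first component of $\psi^T(P,0)$ as $P+u(P)$. Then $u$ is continuous
and $\|u\|\leq T$, so $P\mapsto P^*-u(P)$ maps the closed ball of radius $T$
about $P^*$ into itself. By Brouwer's theorem it has a fixed point $P$. For
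this $P$, the first component of $\psi^T(P,0)$ is $P^*$. Hence
$F(\psi^T(P,0))\geq a$, contradicting \eqref{EqBelow}.
\end{proof}

\subsection{Contractible orbits of positive action}

\begin{Prop}\label{PropZero}
Let $G$ be a Hamiltonian with $G(p^*,q,t)\geq a>0$ for all $q,t$. Then $G$ has
a contractible $1$-periodic orbit $x$ with $\cA_G(x)\geq a$.
\end{Prop}

\begin{proof}
{\bf Step 1, a discrete orbit.}
Let $N\geq2$, $h=1/N$ and $t_k=kh$. For $P=(p_1,\dots,p_N)$ and
$Q=(q_1,\dots,q_N)$ in $(\R^n)^N$, set $p_0=p_N$, $q_0=q_N$ and
\[
F(P,Q)=\sum_{k=0}^{N-1}\Big(h\,G(p_{k+1},q_k,t_k)
        -\langle p_{k+1},q_{k+1}-q_k\rangle\Big).
\]
At $P^*=(p^*,\dots,p^*)$ the inner products sum to zero, so $F(P^*,Q)\geq a$
for all $Q$. Also $F(P,0)\leq\max G$ for all $P$. Lemma \ref{LmSaddle} gives a
point $(P,Q)$ with
\[
F(P,Q)\geq a,\qquad\|\nabla F(P,Q)\|<h^2 .
\]
For $0\leq k<N$ we have
\begin{align*}
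\partial F/\partial q_k&=h\,\partial_qG(p_{k+1},q_k,t_k)+(p_{k+1}-p_k),\\
\partial F/\partial p_{k+1}&=h\,\partial_pG(p_{k+1},q_k,t_k)-(q_{k+1}-q_k).
\end{align*}
Thus the points $x_k=(p_k,q_k)$ satisfy $x_N=x_0$ and
\begin{equation}\label{EqEuler}
\Big\|\frac{x_{k+1}-x_k}{h}-X_G(p_{k+1},q_k,t_k)\Big\|<h .
\end{equation}

{\bf Step 2, interpolation.}
Let $x^N=(p^N,q^N):[0,1]\to\R^{2n}$ be the closed polygon with $x^N(t_k)=x_k$
that is affine on each $[t_k,t_{k+1}]$. The constants in $O(\cdot)$ below
depend only on $G$. Since $X_G$ is bounded, \eqref{EqEuler} gives
$\dot x^N=O(1)$. So for $t\in(t_k,t_{k+1})$ the point $(x^N(t),t)$ is within
$O(h)$ of $(p_{k+1},q_k,t_k)$. As $X_G$ is Lipschitz, \eqref{EqEuler} now gives
\begin{equation}\label{EqApprox}
\dot x^N(t)=X_G(x^N(t),t)+O(h).
\end{equation}
Likewise, on $(t_k,t_{k+1})$ the integrand of $\cA_G(x^N)$ differs by $O(h)$
from $1/h$ times the $k$-th summand of $F$. Therefore
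\begin{equation}\label{EqApproxAction}
\cA_G(x^N)=F(P,Q)+O(h)\geq a-O(h).
\end{equation}

{\bf Step 3, the limit.}
For large $N$ the curve $p^N$ meets $K_G$. Indeed, otherwise $G$ and $X_G$
vanish along $x^N$, so $\dot x^N=O(h)$ by \eqref{EqApprox}. Since $q^N$ is
closed, we would get
\[
\cA_G(x^N)=-\int_0^1\langle p^N(t)-p^N(0),\dot q^N(t)\rangle\,dt=O(h^2),
\]
which contradicts \eqref{EqApproxAction} because $a>0$.

Adding an integer vector to $q^N$ affects neither \eqref{EqApprox} nor the
action, so we may assume $q^N(0)\in[0,1]^n$. The loops $x^N$ are now uniformly
bounded and uniformly Lipschitz. By the Arzel\`a--Ascoli theorem, a
subsequence converges uniformly to a loop $x$ in $\R^{2n}$. Along this
subsequence $\dot x^N\to X_G(x(t),t)$ in $L^\infty$, by \eqref{EqApprox}.
Hence $x(t)=x(0)+\int_0^tX_G(x(s),s)\,ds$, so $x$ is a contractible
$1$-periodic orbit. Moreover $\cA_G(x)=\lim\cA_G(x^N)\geq a$.
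\end{proof}

\section{Construction of the auxiliary Hamiltonian}\label{sctAux}

Let $H,p^*,c,\al$ be as in Theorem \ref{ThmHalf}, and note that $p^*\in K_H$.

\subsection{The cut-off}
By \eqref{EqHalf}, the affine function $\ell(p)=c+\langle p-p^*,\al\rangle$ is
positive on the compact set $K_H$. Fix $a$ with $0<a<\min_{K_H}\ell$. Choose a
smooth function $\chi:\R^n\to[0,1]$ that has compact support in $\{\ell>a\}$
and equals $1$ near $K_H$. Then $g=\chi\cdot(\ell-a)$ has compact support, and
\begin{equation}\label{Eqg}
g\geq0\ \text{ on }\R^n,\qquad g=\ell-a\ \text{ near }K_H .
\end{equation}
Define the Hamiltonian
\[
G(p,q,t)=H(p,q+t\al,t)-g(p).
\]
Since $g(p^*)=c-a$, we have
\begin{equation}\label{EqGpos}
G(p^*,q,t)\geq a>0\quad\text{for all }q,t.
\end{equation}

\subsection{Location of the orbits}

\begin{Lm}\label{LmLocation}
If $x=(p,q)$ is a contractible $1$-periodic orbit of $G$ with $\cA_G(x)>0$,
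then $p(t)\in K_H$ for all $t$.
\end{Lm}

\begin{proof}
Suppose that $\bar p=p(\tau)\notin K_H$ for some $\tau$. For $p$ near $\bar p$
we have $G=-g(p)$, so uniqueness of solutions gives
$x(t)=\big(\bar p,\ q(\tau)-(t-\tau)\nabla g(\bar p)\big)$ for all $t$. Hence
\[
\cA_G(x)=-g(\bar p)-\langle\bar p,q(1)-q(0)\rangle=-g(\bar p)\leq0,
\]
a contradiction.
\end{proof}

\section{Proof of Theorems \ref{ThmCone}, \ref{ThmBall} and \ref{ThmHalf}}
\label{sctProof}

\subsection{The orbit and its action}

\begin{proof}[Proof of Theorem \ref{ThmHalf}]
By \eqref{EqGpos} and Proposition \ref{PropZero}, the Hamiltonian $G$ of
Section \ref{sctAux} has a contractible $1$-periodic orbit $x=(p,q)$ with
$\cA_G(x)\geq a>0$. By Lemma \ref{LmLocation}, $p(t)$ stays in $K_H$, where
$\nabla g=\al$ by \eqref{Eqg}. Put $y(t)=(p(t),q(t)+t\al)$. The equation
$\dot x=X_G(x,t)$ reads
\[
\dot p=-\partial_qH(y,t),\qquad\dot q+\al=\partial_pH(y,t),
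\]
so $y$ is a $1$-periodic orbit of $H$ in the class $\al$. By \eqref{EqAction}
and \eqref{Eqg},
\begin{align*}
\cA_H(y)&=\cA_G(x)+\int_0^1\big(g(p(t))-\langle p(t),\al\rangle\big)\,dt\\
&=\cA_G(x)+c-\langle p^*,\al\rangle-a\ \geq\ c-\langle p^*,\al\rangle.\qedhere
\end{align*}
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{ThmCone}]
Write $\al=(A^T)^{-1}w$ with $w\in(0,\infty)^n$. For $p=Av\in\cC$, with
$v\in(0,\infty)^n$, we have $\langle p,\al\rangle=\langle v,w\rangle>0$. So on
the support of $H$,
\[
\langle p^*-p,\al\rangle<\langle p^*,\al\rangle\leq c .
\]
This is \eqref{EqHalf}, and Theorem \ref{ThmHalf} gives the required orbit.
\end{proof}

\subsection{The case of a ball}

\begin{proof}[Proof of Theorem \ref{ThmBall}]
If $c>0$, then $\langle-p,\al\rangle\leq\|p\|\,c<c$ on the support of $H$, and
Theorem \ref{ThmHalf} applies with $p^*=0$. If $c=0$, then $\al=0$, and any
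constant solution with $p\notin K_H$ is a contractible orbit of action $0$.
\end{proof}

\end{document}
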